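# Stability and self-formation of the dark dissipative soliton in reflection wave mixing at arbitrary grating amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dark dissipative soliton of reflection four-wave mixing has been described by a complex Ginzburg-Landau equation, obtained formally for weak gratings. We treat its dynamics at arbitrary amplitude, with pump depletion and with the boundary conditions on both faces of the medium. For a purely nonlocal response, the spectrum of the soliton reduces to two scalar equations. We prove that the soliton is exponentially stable whenever the coupling strength obeys $\Gamma\le2\pi$ or the overlap of the input waves obeys $r^2\ge1/2$. Both constants are optimal. In two-wave mixing the soliton forms from every in-phase initial grating, for all coupling strengths and input ratios. In contrast, any local component of the response produces an oscillatory instability when a weak seed is strongly amplified in a sufficiently thick medium.

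## I. INTRODUCTION

A balance between gain and relaxation allows many nonlinear media to support localized structures, known as dissipative solitons [1]. Such a structure is useful only if it develops from the available initial state and survives perturbations. These two properties are often studied through an envelope equation such as the complex Ginzburg-Landau equation (CGLE).

Degenerate four-wave mixing (FWM) and two-wave mixing (TWM) on a dynamical grating provide an optical example. Their steady states in the reflection geometry have long been known [2–5]. Transients [6], the stability of steady FWM states [7,8] and special time-dependent solutions [9] have also been studied. With undepleted pumps, mirrorless oscillation in a nonlocal medium is known to require a coupling strength of at least $2\pi$ (see, e.g., [10]).

Bugaychuk and Conte [11] identified the steady reflection grating as a dark dissipative soliton and derived a CGLE for its envelope. Bugaychuk and Tobisch [12] later obtained a parametric nonlinear Schrödinger equation for TWM. Both equations are formal expansions around a vanishing grating, whereas the soliton rises to saturation. Neither contains the feedback that arises because the waves enter through opposite faces. They therefore do not decide whether the soliton forms, or whether it is stable.

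In the present work we address these questions in the full model of [11], with no expansion in the grating amplitude. The parameters are the coupling strength $\Gamma$, the input intensity ratio, and the normalized overlap $r\in(0,1]$ of the forward and backward inputs. TWM is the case $r=1$. We prove three results.

1. For a purely nonlocal response, the soliton is stable if $\Gamma\le2\pi$ or $r^2\ge1/2$. Neither constant can be improved (Sec. IV).
2. For purely nonlocal TWM, the soliton attracts every in-phase initial grating, however large (Sec. V).
3. With any nonzero local response, the TWM soliton is unstable for suitable thickness and inputs (Sec. VI).

The first result extends the threshold $2\pi$ to arbitrary pump depletion. To our knowledge the threshold $r^2=1/2$ and the other two results are new.

## II. EXACT EVOLUTION EQUATION FOR THE REFLECTION FOUR-WAVE MIXING

The model of [11] is

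$$
\begin{gathered}
\partial_zA_1=-i\mathcal EA_2,\quad \partial_z\bar A_2=-i\mathcal E\bar A_1,\quad
\partial_z\bar A_3=-i\mathcal E\bar A_4,\quad \partial_zA_4=-i\mathcal EA_3,\\
\partial_t\mathcal E=\gamma\frac{I_m}{I_0}-\frac{\mathcal E}{\tau},\qquad
I_m=A_1\bar A_2+\bar A_3A_4,\qquad I_0=\sum_j|A_j|^2 .
\end{gathered}\tag{1}
$$

Here $\mathcal E$ is the grating amplitude, $\tau$ is its relaxation time, and $\gamma=\gamma_L+i\gamma_{NL}$ contains the local and nonlocal responses. The forward waves $F=(A_1,A_4)$ enter at $z=0$, and the backward waves $B=(A_2,A_3)$ enter at $z=d$. We take $\gamma_{NL}>0$, since exchanging the two faces reverses its sign.

Measure $t$ in units of $\tau$ and $z$ in units of $1/(\gamma_{NL}\tau)$, and put $q=-2i\mathcal E/(\gamma_{NL}\tau)$. The medium is then $0\le z\le\Gamma=\gamma_{NL}\tau d$. With a prime for $\partial_z$,

$$
F'=\tfrac12qB,\qquad B'=\tfrac12\bar qF,\qquad F(0)=a,\quad B(\Gamma)=b, \tag{2}
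$$

$$
q_t+q=\kappa J,\qquad J=2I_m/I_0,\qquad \kappa=1+i\beta,\quad \beta=-\gamma_L/\gamma_{NL}. \tag{3}
$$

The system is invariant under a common scaling or unitary rotation of $F$ and $B$, and under $(B,q)\to(e^{i\psi}B,e^{-i\psi}q)$. We may thus take $a$ and $b$ to be real vectors with

$$
|a|^2=e^{-\eta},\qquad |b|^2=e^{\eta},\qquad a\cdot b=r .
$$

In terms of the original inputs, $e^{2\eta}=|b|^2/|a|^2$ and $r=|a\cdot\bar b|/(|a||b|)$. We assume $r>0$. For $r=1$ the problem is TWM.

The transfer matrix $M$ of (2) across the medium obeys $|M_{22}|^2=1+|M_{21}|^2$. Hence $b=M_{21}a+M_{22}B(0)$ determines $B(0)$ for every continuous $q$, and $I_0>0$ everywhere. The map $q\mapsto J$ is therefore smooth on $C[0,\Gamma]$ and Lipschitz on bounded sets, with $|J|\le1$. So (3) is an ordinary differential equation in this space, and its solutions are unique, global and bounded.

We call a steady state *stable* if all sufficiently small complex perturbations of $q$ decay exponentially in the maximum norm. We use the principle of linearized stability ([13], Sec. 5.1). An equilibrium of a smooth equation in a Banach space is stable if the spectrum of its linearization lies in $\Re\lambda<0$. It is unstable if the spectrum meets $\Re\lambda>0$.

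By (2), the derivative of $q\mapsto J$ maps $C$ boundedly into $C^1$, so it is compact. Apart from $\lambda=-1$, the spectrum thus consists of eigenvalues, which can accumulate only at $-1$. It suffices to examine eigenvalues with $\Re\lambda\ge0$.

Until Sec. VI we set $\beta=0$. A real, or *in-phase*, grating then stays real. Let $W=\frac12\int_0^\Gamma q\,dz$ be its area. The solution of (2) is

$$
F\pm B=\frac{ae^{\mp W}\pm b}{\cosh W}\exp\Big(\pm\frac12\int_0^zq\,dz\Big).
$$

Define $u=\ln(|F+B|/|F-B|)$. Then $q=u'$ and $J=\tanh u$, and the problem becomes

$$
u_{zt}+u_z=\tanh u,\qquad u(0)=h(W)-W,\qquad u(\Gamma)=h(W)+W, \tag{4}
$$

$$
\tanh h=\frac{\sinh W\sinh\eta+r}{\cosh W\cosh\eta},\qquad
\frac{dh}{dW}=\frac{\cosh^2h}{\cosh^2W}\,\frac{\sinh\eta-r\sinh W}{\cosh\eta}. \tag{5}
$$

This is the damped tanh-Gordon equation (see [12]), supplemented by its exact boundary conditions. The variable $u$ is infinite only when $r=1$ and $W=\eta$, and then $J\equiv1$.

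## III. THE GRATING AMPLITUDE IN THE STEADY STATE

We need the known steady solution [2–4,11] in explicit form. Equation (2) gives $I_m'=qI_0/2$, so in a steady state $I_m=I_m(0)e^z$. The phase of $q$ is therefore constant. We also have the identity

$$
a\cdot\bar b=\bar M_{21}|a|^2+\bar M_{22}I_m(0). \tag{6}
$$

Its right side is a real multiple of the constant phase factor of $q$. Since $r>0$, every steady grating is real.

Write $u_0,u_1$ for the values of $u$ at $z=0,\Gamma$, and $s_i=\sinh u_i$. From (4),

$$
\sinh u=s_0e^z,\qquad q_*(z)=\tanh u=\sqrt{\tfrac12\big[1+\tanh(z+\ln s_0)\big]}, \tag{7}
$$

where $s_0>0$ is given below. The boundary conditions require the vanishing of

$$
g(W)=\sinh(h+W)-e^\Gamma\sinh(h-W).
$$

Introduce

$$
\delta=\eta-\Gamma/2,\qquad \Delta=\sqrt{\cosh^2\delta-r^2}.
$$

By (5), $g$ is a positive multiple of $\sinh W\cosh\delta-r\sinh(\Gamma/2)$. It has a single zero $W_*$, which it crosses with positive slope. The steady state is thus unique, with

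$$
\sinh W_*=\frac{r\sinh(\Gamma/2)}{\cosh\delta},\qquad
\frac{\cosh h}{\cosh W_*}=\frac{\cosh\delta}{\Delta},\qquad
s_0=\frac{re^{-\Gamma/2}\cosh W_*}{\Delta}. \tag{8}
$$

Since $\cosh W_*>\sinh W_*$,

$$
s_0\ge\frac{r^2(1-e^{-\Gamma})}{2\Delta\cosh\delta}. \tag{9}
$$

We write $c=\operatorname{sech}u$ and $c_i=\operatorname{sech}u_i$. In the degenerate case $r=1$, $\delta=0$, one has $q_*\equiv1$ and $c\equiv0$.

## IV. STABILITY OF THE SOLITON IN A PURELY NONLOCAL MEDIUM

The linearization at $q_*$ commutes with complex conjugation. It splits into real (amplitude) and imaginary (phase) perturbations. A hat denotes a first-order variation.

### A. Amplitude modes

In the degenerate case $J=1$ is maximal, so $\hat J=0$ and only $\lambda=-1$ occurs. Otherwise a mode proportional to $e^{\lambda t}$ obeys

$$
(1+\lambda)\hat u'=c^2\hat u,\qquad (H-1)\hat u(\Gamma)=(H+1)\hat u(0),
$$

where $H=dh/dW$ at $W_*$. The eigenvalues are exactly the roots of

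$$
(H-1)\,e^{L/(1+\lambda)}=H+1. \tag{10}
$$

By (5), (7) and (8), with $T=\tanh\delta$,

$$
L=\int_0^\Gamma c^2dz=\ln\frac{\tanh u_1}{\tanh u_0}<\Gamma,\qquad
H=\frac{(1-r^2)\tanh\eta+r^2T}{1-r^2+r^2T^2}. \tag{11}
$$

If $H\le0$, every root has $\Re\lambda\le-1$. If $H=1$, there are no roots. If $H>1$, the positive slope of $g$ gives $H+1>(H-1)e^L$, so every root has $|1+\lambda|<1$. In the remaining case $0<H<1$,

$$
\lambda_n=-1+\frac{L}{\ell+i\pi(2n+1)},\qquad \ell=\ln\frac{1+H}{1-H},\quad n\in\mathbb Z .
$$

An amplitude mode with $\Re\lambda\ge0$ therefore exists if and only if

$$
0<H<1\quad\text{and}\quad L\ell\ge\ell^2+\pi^2 . \tag{12}
$$

It grows when the last inequality is strict. Condition (12) forces $\Gamma>L\ge2\pi$.

We now show that (12) is impossible for $r^2\ge1/2$. Suppose it holds. Then (9) gives $s_0\ge(1-T^2)/5$. Also $e^L<\coth u_0\le1+1/s_0$. Hence

$$
1-T^2<6e^{-L}<0.012 .
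$$

If $T<0$, then (11) gives $H\le(1-|T|)/T^2\le1-T^2$. So $\ell\le3H$ and $L\ell<18Le^{-L}<\pi^2$, which contradicts (12).

If $T>0$, then $(1-\tanh\eta)/(1-T)\le2e^{-\Gamma}<T$. The numerator of $1-H$ is $(1-r^2)(1-\tanh\eta)-r^2T(1-T)$, which is then negative. This again contradicts (12).

Outside these two ranges growing modes do occur.

* Fix $\Gamma>2\pi$ and $\eta=\pi/2$, and let $r\to0$. Then $L\to\Gamma$ and $\ell\to\pi$, so (12) holds strictly for small $r>0$.
* Fix $r^2<1/2$, and choose $\eta$ with $(1-r^2)\tanh\eta>r^2$. As $\Gamma\to\infty$, $H\to(1-r^2)\tanh\eta-r^2\in(0,1)$. By (8), $s_1$ has a finite positive limit and $s_0\to0$, so $L\to\infty$. Thus (12) holds strictly for large $\Gamma$.

### B. Phase modes

Put $\hat q=iq_*\varphi$ and $\hat I_m=iI_m\theta$. The intensity $I_0$ is unchanged to first order. The relation $I_m'=qI_0/2$ and Eq. (3) give

$$
\theta'=\varphi-\theta,\qquad \varphi_t=\theta-\varphi . \tag{13}
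$$

The boundary condition comes from (6). Variation of constants in (2) yields

$$
\hat M_{21}=-\frac i2\int_0^\Gamma q_*\varphi\cosh(h-u)\,dz,\qquad
\hat M_{22}=\frac i2\int_0^\Gamma q_*\varphi\sinh(h-u)\,dz .
$$

Equation (6) and its variation then read

$$
r=e^{-\eta}\sinh W_*+I_m(0)\cosh W_*,\qquad
2I_m(0)\cosh W_*\,\theta(0)=\int_0^\Gamma q_*\varphi\,y(u)\,dz,
$$

with $y(u)=I_m(0)\sinh(h-u)-e^{-\eta}\cosh(h-u)$.

Since $y_{uu}=y$, the quantity $y_u\cosh u-y\sinh u$ equals the constant $y_u|_{u=0}$. By (5) and (8) this constant is $-r\sinh\delta/\Delta$. With (13),

$$
q_*\varphi\,y=(y_u\theta)'+\frac{r\sinh\delta}{\Delta}\,c\,\theta' .
$$

Moreover $y_u=-r$ at $z=\Gamma$, and $y_u=r-2I_m(0)\cosh W_*$ at $z=0$. The boundary condition becomes

$$
\theta(0)+\theta(\Gamma)=\chi\int_0^\Gamma c\,\theta'\,dz,\qquad \chi=\frac{\sinh\delta}{\Delta}\in[-1,1]. \tag{14}
$$

In the degenerate case it holds by continuity, with zero right side.

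By (13), a mode has $\theta=e^{-\mu z}$ with $\mu=\lambda/(1+\lambda)$. Integrating (14) by parts gives the second characteristic equation,

$$
Z(\mu)\equiv(1+\chi c_0)+(1-\chi c_1)e^{-\mu\Gamma}+\chi\int_0^\Gamma c'e^{-\mu z}dz=0 . \tag{15}
$$

We have $Z(0)=2$. The other points with $\Re\lambda\ge0$ correspond to

$$
\mu=\alpha+i\nu,\qquad 0<\alpha<1,\qquad \nu^2\le\alpha(1-\alpha)\le\tfrac14 . \tag{16}
$$

If $\delta\ge0$, then $c'\le0$ and the triangle inequality give $|Z|>2\chi c_1\ge0$.

If $\delta<0$, then $Z$ is the Laplace transform of a positive measure on $[0,\Gamma]$ with a nonzero density. For $\Gamma\le2\pi$ we have $\cos\nu(z-\Gamma/2)>0$ inside this interval. Hence $\Re(e^{i\nu\Gamma/2}Z)>0$.

### C. Phase modes in a thick medium

It remains to treat $\delta<0$, $\Gamma>2\pi$ and $r^2\ge1/2$. We first derive a general estimate on the region (16), and then apply it in three cases.

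For $y\ge0$ let $R_\pm(y)=e^{\mp\alpha y}\cos\nu y$, and write $(x)_+=\max(x,0)$. We need three bounds:

$$
R_+(y)\ge-\frac{1-\alpha}{(1+\alpha)(1+2\alpha)}, \tag{17a}
$$

$$
R_-(y)\ge1-\tfrac\alpha3(e^y-4)_+\qquad(\alpha\le\tfrac12), \tag{17b}
$$

$$
R_-(y)\ge1\qquad(\alpha\ge\tfrac12,\ y\le\tfrac52). \tag{17c}
$$

For (17a) we may take $\nu\neq0$. Put $x=\alpha/|\nu|$, so that $x^2\ge\alpha/(1-\alpha)$. The minimum of $R_+$ lies at $|\nu|y=\pi/2+\arctan(1/x)$, and its modulus is at most $e^{-\pi x/2}e^{-x\arctan(1/x)}$. The first four terms of the exponential series give $e^{\pi x/2}\ge1+3x^2\ge(1+2\alpha)/(1-\alpha)$. Finally $x\arctan(1/x)\ge x^2/(1+x^2)\ge\alpha$, and $e^\alpha\ge1+\alpha$.

For (17b), integrate $d^2R_-/dy^2\ge-|\mu|^2e^{\alpha y}\ge-\alpha e^{y/2}$ twice. This gives $1-R_-\le\alpha(4e^{y/2}-4-3y)$. The bracket is convex, zero at $y=0$ and negative at $y=\ln4$. Its derivative is at most $e^y/3$, because $(e^{y/2}-3)^2\ge0$.

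For (17c), use $R_-\ge e^{y/2}\cos(y/2)$. This function is log-concave on $[0,5/2]$ and is at least 1 at both ends.

Next let $X$ be a random variable with $\Pr(X>x)=(1+e^{2x})^{-1/2}$. For $y\ge0$,

$$
\Pr(X>y)\le e^{-y},\qquad \Pr(X<-y)\le\tfrac12e^{-2y}.
$$

Let $\Pi$ be the nearest-point projection onto an interval $[x_0,x_1]$. Put

$$
Y=\Pi X-\Pi0,\qquad \xi_-=\Pi0-x_0,\qquad \xi_+=x_1-\Pi0 .
$$

The variable $Y$ lies between $0$ and $X$, so it obeys the same tail bounds. For $0\le k\le1$, $w\ge0$ and real $m$, define

$$
\mathcal Z=k\langle e^{-\mu Y}\rangle+we^{\mu\xi_-}+me^{-\mu\xi_+},\qquad N=k+w, \tag{18}
$$

where the brackets denote the mean.

Since $-dR_+/dy\le e^{-\alpha y}(\alpha+\nu^2y)$, the values $Y>0$ reduce $\Re\langle e^{-\mu Y}\rangle$ from 1 by at most

$$
\int_0^\infty e^{-(1+\alpha)y}(\alpha+\nu^2y)\,dy\le\frac{2\alpha}{(1+\alpha)^2}.
$$

For $Y<0$ we use (17b) or (17c), together with $\langle(e^{-Y}-4)_+\rangle\le1/8$. The result is

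$$
\Re\mathcal Z\ge N\Big[1-\frac{2\alpha}{(1+\alpha)^2}\Big]-\Lambda+mR_+(\xi_+), \tag{19}
$$

where

$$
\Lambda=\begin{cases}\frac\alpha3\big[\frac18+w(e^{\xi_-}-4)_+\big],&\alpha\le\frac12,\\[2pt] 0,&\alpha>\frac12,\ \xi_-\le\frac52 .\end{cases}
$$

In particular,

$$
mR_+(\xi_+)\ge-N\frac{1-\alpha}{1+2\alpha}\quad\Longrightarrow\quad
\Re\mathcal Z\ge\frac{N\alpha}{1+2\alpha}-\Lambda . \tag{20}
$$

We return to (15), and put $k=-\chi$ and $j=1-k$. In the variable $x=\ln\sinh u$ we have $c=\Pr(X>x)$. So $Z$ is a nonzero multiple of (18), with $x_i=\ln s_i$, $w=j$ and $m=N=1$.

The hypothesis $r^2\ge1/2$ enters through one inequality. Let $\rho=r^2/\Delta^2$. Then $\rho\ge(1-r^2)/\Delta^2=j(2-j)$, and (9) reads $s_0\ge(1-e^{-\Gamma})\rho/(2\sqrt{1+\rho})$. The right side increases with $\rho$, so

$$
\frac j{s_0}\le\frac{2\sqrt{1+2j-j^2}}{(2-j)(1-e^{-\Gamma})}\le\frac{1+2j}{1-e^{-\Gamma}}\le1.002\,(1+2j). \tag{21}
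$$

After squaring, the middle step is $j(4+5j-12j^2+4j^3)\ge0$. The cubic is concave on $[0,1]$ and positive at both ends.

*Case 1: $\alpha\le1/2$.* We have $e^{\xi_-}\le\max(1,1/s_0)$, so (21) gives $w(e^{\xi_-}-4)_+\le1.002$. Thus $\Lambda<\alpha/2$. By (17a) and (20), $Z\ne0$.

*Case 2: $\alpha>1/2$ and $s_0\ge e^{-5/2}$.* Here $\Lambda=0$, and the same two inequalities give $Z\ne0$.

*Case 3: $\alpha>1/2$ and $s_0<e^{-5/2}$.* Now (21) gives $j<0.1$ and $j\le1.21s_0$.

The density $f$ of $X$ satisfies $e^{-x}f(x)=f(-x)$. Write $e^{-\mu x}=e^{-x}e^{(1-\mu)x}$ and reverse the sign of $x$. Then $Z$ is again a nonzero multiple of (18), with $\mu$ replaced by $1-\mu$ and with the interval $[-\ln s_1,-\ln s_0]$. The end weights are

$$
w=\frac{1+kc_1}{s_1}-k(1-\tanh u_1)=\frac{1+ke^{-u_1}}{s_1},
$$

$$
m=\frac{1-kc_0}{s_0}-k\tanh u_0=\frac{1-k\cosh u_0}{s_0}.
$$

The region (16) is invariant under this replacement. For the rest of this case, $\alpha<1/2$ denotes the real part of $1-\mu$. We have

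$$
N>0.9,\qquad e^{\xi_-}\le\max(1,s_1),\qquad e^{-\xi_+}=\max(s_0,e^{-\Gamma}),\qquad -\tfrac12s_0\le m\le j/s_0 .
$$

From $e^{-u_1}\le1/(2s_1)$ we get $w(s_1-4)_+\le1$. Hence $\Lambda\le3\alpha/8$.

If $m<0$, then (19) gives $\Re\mathcal Z\ge0.9\cdot\frac59-\frac3{16}-0.05>0$.

If $m\ge0$, we check the hypothesis of (20). It is trivial unless $R_+(\xi_+)<0$. In that event $|\nu|\xi_+>\pi/2$, so $\xi_+>\pi$ and

$$
e^{-\xi_+}\le\pi^2e^{-\pi}/\xi_+^2\le4e^{-\pi}\nu^2\le0.173\,\alpha .
$$

By (21),

$$
\frac mN\le\frac{1+2j}{(1-j)(1-e^{-\Gamma})}\le1+4.1s_0+1.4e^{-\Gamma}\le1+5.5e^{-\xi_+}\le1+\alpha .
$$

Together with (17a), this is the hypothesis of (20). Therefore $\Re\mathcal Z\ge0.45\alpha-3\alpha/8>0$.

Combining Secs. IV A–C, we have proved the first result.

**Result 1.** *Let $\gamma_L=0$. If $\Gamma\le2\pi$ or $r^2\ge1/2$, the soliton (7) is stable for every input intensity ratio. For every $\Gamma>2\pi$ it is unstable for some inputs. For every $r$ with $0<r^2<1/2$ it is unstable for some $\Gamma$ and some intensity ratio.*

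## V. SELF-FORMATION OF THE SOLITON IN THE TWM

We now take $r=1$ and an arbitrary real continuous initial grating. For $W\ne\eta$, Eq. (4) gives

$$
u=v(W)+\int_0^zq\,dz,\qquad v(W)=\ln\frac{e^\eta+e^{-W}}{|e^\eta-e^W|}.
$$

The function $v$ is positive for $W<\eta$ and increasing for $0\le W<\eta$. Since $q$ is bounded, $J\to1$ uniformly as $W\to\eta$. Also

$$
W_t+W=\tfrac12\int_0^\Gamma J\,dz\le\Gamma/2 . \tag{22}
$$

By (8), $W_*-\eta$ has the sign of $-\delta$.

### A. Dominant pump

Suppose that $W<\eta$ for all large $t$. We claim that

$$
W_-\equiv\liminf_{t\to\infty}W\ge\min(W_*,\eta). \tag{23}
$$

We compare lower and upper limits, as is standard for monotone systems. Assume $W_-<\eta$, since otherwise there is nothing to prove. Then $v_-=\liminf v(W)$ is finite and positive. Put

$$
q_-(z)=\liminf_{t\to\infty}q(z,t),\qquad u_-(z)=v_-+\int_0^zq_-\,dz .
$$

Fatou's lemma gives $\liminf u\ge u_-$, and then (3) gives $q_-\ge\tanh u_-$. Thus $(\sinh u_-)'\ge\sinh u_-$ almost everywhere, so $\sinh u_-\ge e^z\sinh v_-$.

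Fatou's lemma also gives $2W_-\ge u_-(\Gamma)-v_->0$. Hence $W$ eventually lies where $v$ is increasing, and $v_-=v(W_-)$. These inequalities say that $g(W_-)\ge0$. So $W_-\ge W_*$, which proves (23).

Let $\delta>0$. By (22), $W_+=\limsup W\le\Gamma/2<\eta$, and (23) gives $W_-\ge W_*>0$. The same argument with upper limits gives $g(W_+)\le0$, so $W\to W_*$. The two comparison functions now start from $u_0$, and they give $\limsup q\le q_*\le\liminf q$ at each $z$. By bounded convergence $u$ converges uniformly, and by (3) so does $q$.

Let $\delta=0$. Then (22) reads $(W-\eta)_t\le-(W-\eta)$. Either $W\ge\eta$ for all time and $W\to\eta$, or $W<\eta$ from some time on and (23) gives the same limit. In both cases $q\to1=q_*$ uniformly.

### B. Dominant signal

Let $\delta<0$. If $W<\eta$ for all large $t$, then (23) gives $W\to\eta$. This implies $q\to1$ and $W\to\Gamma/2>\eta$, a contradiction. So $W$ reaches $[\eta,\infty)$.

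By (22), $W_t$ tends to $-\delta>0$ as $W\to\eta$. Hence $W-\eta$ eventually stays above a positive constant. From then on $u$ is bounded, and after a further finite time $\max|q|$ stays below a constant smaller than 1.

Write $q=\tanh p$ and define

$$
V=\int_0^\Gamma\big[\ln\cosh u-\ln\cosh p-(u-p)\tanh p\big]dz\ge0 . \tag{24}
$$

This convexity gap is modelled on the Lyapunov functions for perturbed best-response dynamics in game theory [14]. Since $\tanh u-q=q_t=u_{zt}$, the boundary conditions (4) give

$$
\begin{aligned}
V_t&=\int_0^\Gamma\big[u_tu_{zt}-(u-p)q_t\big]dz\\
&=2\frac{dh}{dW}W_t^2-\int_0^\Gamma(u-p)(\tanh u-\tanh p)\,dz .
\end{aligned}
$$

By (5), $dh/dW<0$ for $W>\eta$. By convexity of $\ln\cosh$, the last integral is at least $V$. Hence $V_t\le-V$.

Because $u$ and $p$ are bounded, $V$ bounds a positive multiple of $\int q_t^2dz$. So $q$ converges in $L^2$. Then $u$ converges uniformly, and by (3) so does $q$. The limit is steady and must be $q_*$.

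In all three cases the solution enters the neighbourhood of $q_*$ in which Result 1 applies. With continuous dependence on the initial data, this gives the second result.

**Result 2.** *In TWM with $\gamma_L=0$, for every $\Gamma$ and every pair of nonzero constant inputs, each in-phase initial grating converges uniformly and exponentially to the soliton. The basin of attraction contains an open set of complex gratings that includes all in-phase gratings.*

In particular, the soliton forms in an initially blank medium. An in-phase signal pulse keeps $q$ real, so the soliton is also restored after such a pulse of any height and finite duration. For $r=1$ and $\delta\ne0$, Eq. (11) gives $H=\coth\delta$. The eigenvalues governing the final stage of this recovery are therefore

$$
\lambda_n=-1+\frac{L}{2\delta+2\pi in},\qquad n\in\mathbb Z . \tag{25}
$$

## VI. INSTABILITY CAUSED BY THE LOCAL RESPONSE

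Finally, consider TWM with $\beta\neq0$ and $I_d=|A_2|^2-|A_1|^2>0$. Write

$$
|A_1|^2=I_d\sinh^2\tfrac u2,\qquad |A_2|^2=I_d\cosh^2\tfrac u2,\qquad J=e^{i\Theta}\tanh u .
$$

Equation (2) gives $(\arg A_1+\arg A_2)'=c\,\Theta'$. While $A_1\ne0$, the optical problem is equivalent to

$$
\begin{gathered}
(\ln\sinh u+i\Theta)'=q/J,\qquad \sinh\tfrac{u_0}2=e^{-\eta}\cosh\tfrac{u_1}2,\\
\Theta(0)+\Theta(\Gamma)=\int_0^\Gamma c\,\Theta'dz\pmod{4\pi}.
\end{gathered}\tag{26}
$$

In the steady state $q=\kappa J$. The intensities are those of Sec. III, and $\Theta'=\beta$.

Let $\sigma$ and $\theta$ be the variations of $\ln\sinh u$ and $\Theta$. Then $\hat J/J=c^2\sigma+i\theta$ and $\hat c=c'\sigma$. Linearizing (3) and (26), and separating real and imaginary parts, we obtain the eigenvalue problem

$$
\binom{\sigma}{\theta}'=-\mu K\binom{c^2\sigma}{\theta},\qquad
K=\begin{pmatrix}1&-\beta\\ \beta&1\end{pmatrix},\qquad \mu=\frac\lambda{1+\lambda}, \tag{27}
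$$

$$
(1+c_0)\sigma(0)=(1-c_1)\sigma(\Gamma),\qquad
\theta(0)+\theta(\Gamma)=\int_0^\Gamma(c\,\theta'+\beta c'\sigma)\,dz . \tag{28}
$$

For $c\equiv1$, Eq. (27) reproduces the dispersion relation underlying the CGLE of [11]. The conditions (28) supply the feedback.

Fix any $u_1>0$ and let $\Gamma\to\infty$, with $\eta$ determined by (26). This describes a weak seed amplified to the fixed fraction $\tanh^2(u_1/2)$ of the input pump intensity. Put $\mu=\zeta/\Gamma$, with $\zeta$ in a compact set.

Since $1-c\le\frac12s_1^2e^{2(z-\Gamma)}$, the integrals of $1-c^2$ and of $|c'|(\Gamma-z)$ stay bounded. The fundamental matrix of (27) is therefore $e^{-\zeta Kz/\Gamma}+O(1/\Gamma)$, and its derivative is $O(1/\Gamma)$. The conditions (28) tend to

$$
\sigma(0)=\epsilon\,\sigma(\Gamma),\qquad \theta(0)=-\beta\epsilon\,\sigma(\Gamma),\qquad \epsilon=\tfrac12(1-c_1).
$$

The characteristic determinant is entire in $\zeta$. Up to a constant factor, it converges locally uniformly to

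$$
D(\zeta)=1-\frac\epsilon2\big(\bar\kappa e^{-\kappa\zeta}+\kappa e^{-\bar\kappa\zeta}\big). \tag{29}
$$

Define $\zeta_n$ by $\kappa\zeta_n=\ln(\epsilon\bar\kappa/2)+2\pi in$. Then

$$
\zeta_n=\frac{2\pi n(\beta+i)}{|\kappa|^2}+O(1),\qquad
\Re(\bar\kappa\zeta_n)=\frac{4\pi n\beta}{|\kappa|^2}+O(1).
$$

As $n\beta\to+\infty$, it follows that $D(\zeta_n+x)\to1-e^{-\kappa x}$ locally uniformly in $x$. By Hurwitz's theorem, $D$ has a nonreal zero $\zeta_*$ with $\Re\zeta_*>0$. A second application of that theorem gives, for all large $\Gamma$, an eigenvalue

$$
\lambda=\zeta_*/\Gamma+o(1/\Gamma).
$$

**Result 3.** *Let $\gamma_L\neq0$, and fix the ratio of the output signal intensity to the input pump intensity at any value in $(0,1)$. For all sufficiently large $\Gamma$, the TWM soliton with this ratio has a growing oscillatory mode and is unstable. Thus the TWM soliton is stable for all thicknesses and inputs if and only if the response is purely nonlocal.*

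## VII. CONCLUSION

We have replaced the small-amplitude description of the dark dissipative soliton by an exact analysis of the wave-mixing boundary value problem. In a purely nonlocal medium, an instability requires both $\Gamma>2\pi$ and $r^2<1/2$, and each threshold is sharp. In TWM the soliton forms from any in-phase grating and recovers after any in-phase pulse of finite duration. A local response, however small, limits the thickness over which the steady amplification of a weak seed remains stable.

These results concern the one-dimensional lossless model (1), so they do not cover transverse instabilities [15]. We have not proved global attraction for $r<1$ or for arbitrary complex initial gratings. The nonlinear regimes beyond the instability thresholds also remain to be determined.
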